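\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Trial}{\textnormal{\texttt{Trial}}}
\newcommand{\Learn}{\textnormal{\texttt{Learn}}}

\title{Optimal independence oracle algorithms for\\ learning uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unknown $k$-uniform hypergraph has $n$ vertices and $m$ edges, and we may ask
whether any given vertex set contains an edge. Angluin and Chen (JMLR 2006) showed
that $O(2^{4k}m\poly(k,\log n))$ such queries suffice to find all the edges. To our
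knowledge, all later bounds for general uniform hypergraphs are also exponential in
$k$, and it has remained open whether $\poly(m,n)$ queries suffice.

We give a deterministic algorithm that makes $O(mk\log n)$ queries. This is optimal up
to a constant factor whenever $k\le n^{1-\eta}$ and $m\le\binom nk^{1-\eta}$ for a fixed
$\eta>0$. We also give a randomised polynomial-time algorithm that makes
$O(mk\log n+mk^2\log m)$ queries, and a variant that lists the edges with polynomial
delay. This removes the factor $e^k$ from the reduction of Meeks (Algorithmica 2019)
from enumeration to decision. Finally, when edge sizes differ by at most $\Delta$, we
obtain the optimal dependence $m^{1+\Delta/2}$ on the number of edges, with a factor
$(4k)^{\Delta+3}$ in place of the previous $2^{O((1+\Delta/2)k)}$.
\end{abstract}

\section{Introduction}

In many computational problems the solutions, or \emph{witnesses}, are $k$-element
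subsets of a ground set. A decision algorithm can usually be run on any part of the
ground set, and it then reports whether that part contains a witness. If we regard the
witnesses as the edges of a hypergraph, the decision algorithm becomes an
\emph{independence oracle} for that hypergraph. Finding one witness with this oracle is
a matter of binary search. Finding the next is harder, because a set containing a known
witness yields no information, and so every useful query has to avoid all the witnesses
found so far.

The task of finding every edge is known as \emph{learning a hidden hypergraph}. It is
also the ``complex'' model of group testing~\cite{Torney}, and the problem of exactly
learning a monotone DNF from membership queries. If edges of different sizes are
allowed, exponentially many queries may be needed~\cite{Angluin,AC08}. Uniform
hypergraphs behave better. Angluin and Chen learned graphs with $O(m\log n)$
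queries~\cite{AC08}, and $k$-uniform hypergraphs with $O(2^{4k}m\poly(k,\log n))$
queries~\cite{AC06}. The latter bound is not polynomial once $k$ is large. This led
Balkanski, Hanguir and Wang~\cite{BHW} to ask which hypergraphs can be learned at a cost
that is not exponential in the edge size; they gave such algorithms for nearly uniform
hypergraphs of bounded degree.

Two questions remain. Can \emph{every} uniform hypergraph be learned with $\poly(m,n)$
queries? If so, can one reach the number of bits needed to write the answer down, which
is roughly $mk\log n$? We answer both questions positively.

Our approach resembles an idea from the work of Dell, Lapinskas and Meeks~\cite{DLM24} on
\emph{estimating} the number of edges. They show that the obstacle to sampling vertices
at random is a \emph{root}, a small set shared by many edges, and they overcome it by
preserving the root while sampling the other vertices at a suitable rate. Learning
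requires the opposite outcome, a sample that misses all known edges. We show that rooted
samples achieve this too, and that only $k$ roots per known edge are needed.

Section~\ref{sec:results} states the oracle results and Section~\ref{sec:apps} their
consequences for enumeration. Section~\ref{sec:related} compares them with earlier work,
and Section~\ref{sec:techniques} outlines the proofs.

\subsection{Oracle results}\label{sec:results}

The algorithm is given $n$ and $k$, but not the number $m$ of edges. It \emph{learns} a
hypergraph $G$ on $[n]$ if it outputs $E(G)$. One query decides whether $m=0$, so we
assume throughout that $m\ge1$.

\subsubsection{Our results for uniform hypergraphs}

\begin{theorem}[Query complexity]\label{thm:main}
There is a deterministic algorithm that learns every $k$-uniform hypergraph with at most
\[
   m\big(k\lceil\log n\rceil+k\ln(2kn)+4\big)=O(mk\log n)
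\]
independence queries. Moreover, if $\eta\in(0,1)$, $k\le n^{1-\eta}$ and
$m\le\binom nk^{1-\eta}$, then every randomised algorithm with success probability at
least $2/3$ makes at least $\eta^2mk\log n-1$ queries in the worst case, even if it is
given $m$.
\end{theorem}

The lower bound is the usual counting argument, and the content of the theorem is the
upper bound. The algorithm may take exponential time to choose its queries. Randomisation
avoids this at a small price.

\begin{theorem}[Polynomial time]\label{thm:poly}
Let $\delta\in(0,1/2]$. There are randomised algorithms with the following behaviour on
every $k$-uniform hypergraph $G$.
\begin{enumerate}[(i)]
\item The first outputs edges of $G$ without repetition, and with probability at least
$1-\delta$ it outputs all of them. It makes
$O\big(k^2\log n\cdot(k\log n+\log(1/\delta))\big)$ queries before the first output,
between consecutive outputs, and after the last. It spends $O(n)$ time per query.
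\item With probability at least $1-\delta$, the second learns $G$ with
$O\big(mk\log n+mk^2\log(m/\delta)\big)$ queries and in time
$\poly(m,n,\log(1/\delta))$.
\end{enumerate}
\end{theorem}

For fixed $k$ and $\delta=1/n$, part (ii) gives the optimal $O(m\log n)$ queries in
polynomial time. For growing $k$, we do not know whether the bound of
Theorem~\ref{thm:main} can be attained in polynomial time.

\subsubsection{Our results for almost uniform hypergraphs}

Let $0\le\Delta<k$. A hypergraph is \emph{$(k,\Delta)$-uniform} if its edge sizes lie in
$[k-\Delta,k]$ and no edge contains another. Angluin and Chen~\cite{AC06} learn such
hypergraphs with $2^{O((1+\Delta/2)k)}m^{1+\Delta/2}\poly(\log n)$ queries. They also
prove a lower bound of $\Omega\big((m/(1+\Delta/2))^{1+\Delta/2}\big)$, which applies
when $k\ge\Delta+2$ and $n$ is large enough. Here too the exponential dependence on $k$
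can be removed.

\begin{theorem}[Almost uniform hypergraphs]\label{thm:almost}
There is a deterministic algorithm that, given $\Delta$, learns every
$(k,\Delta)$-uniform hypergraph with $O\big((4k)^{\Delta+3}m^{1+\Delta/2}\log n\big)$
independence queries.
\end{theorem}

Thus the exponent of the query complexity is governed by the spread of the edge sizes,
and not by the sizes themselves.

\subsection{Reductions from enumeration to decision}\label{sec:apps}

The following corollary applies to the self-contained witness problems of~\cite{Meeks}
and to the uniform witness problems of~\cite{DLM22}. It is
Theorem~\ref{thm:poly}(i) with $\delta=n^{-k}$.

\begin{cor}\label{cor:witness}
Suppose the witnesses of an instance are $k$-subsets of an $n$-element set, and that one
can decide in time $T$ whether a given subset contains a witness. Then a randomised
algorithm lists all witnesses with delay $O(k^3\log^2n\cdot(T+n))$ and failure
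probability at most $n^{-k}$.
\end{cor}

The previous general reduction, due to Meeks~\cite{Meeks}, makes $e^{k+o(k)}\log^2n$
oracle calls per witness. It therefore turns a decision algorithm with running time
$c^k\poly(n)$ into an enumeration algorithm with base $ce$.
Corollary~\ref{cor:witness} preserves the base $c$, and it remains polynomial when $k$
is linear in $n$.

For a second application, recall that an \emph{independence system} is a non-empty set
family closed under taking subsets. It is \emph{pure} if all its maximal members have
the same size; matroids are the standard example. Lawler, Lenstra and Rinnooy
Kan~\cite{LLR} proved that the maximal members of a general independence system cannot
be listed in output-polynomial time unless $\mathrm{P}=\mathrm{NP}$. Purity alone, with
no exchange axiom, removes this obstacle for randomised algorithms.

\begin{cor}\label{cor:pure}
Given a membership oracle for a pure independence system on $[n]$, a randomised
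algorithm lists its maximal members with delay $\poly(n)$ and failure probability at
most $2^{-n}$.
\end{cor}

\begin{proof}
Find one maximal member greedily, and let $n-k$ be its size. If $k=0$ we are done.
Otherwise the complements of the maximal members form a $k$-uniform hypergraph, and $S$
contains one of its edges exactly when $[n]\setminus S$ belongs to the system. Apply
Theorem~\ref{thm:poly}(i).
\end{proof}

\subsection{Discussion of related work}\label{sec:related}

The closest earlier work is~\cite{AC06}. It introduced \emph{independent covering
families}, which are collections of independent sets that together contain every
non-edge. It also builds them by fixing a subset of a known edge and sampling the other
vertices. However, it allows every subset of a known edge to play this role, which leads
to a factor exponential in $k$. We use the same framework, with a different family of
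roots and a different analysis. One advantage of~\cite{AC06} is that its queries can be
made in $\poly(k,\log m)$ rounds, whereas our algorithms are fully adaptive.

Among deterministic algorithms, that of Chang, Fu and Shih~\cite{CFS} makes
$mk\log n+(6e)^km^{(k+1)/2}$ queries. Its leading constant is better than ours when $n$
is huge, but it is superlinear in $m$ for every $k\ge2$. The algorithm of
Meeks~\cite{Meeks} is based on colour-coding, which accounts for its factor $e^k$. It is
also the enumeration subroutine of the edge estimator in~\cite{DLM24}.

Balkanski, Hanguir and Wang~\cite{BHW} learn hypermatchings with $O(n\log^5n)$ queries.
They also learn hypergraphs of maximum degree $D$ and edge size ratio $\rho$
non-adaptively with $O((2n)^{\rho D+1}\log^2n)$ queries. For uniform hypergraphs this is
polynomial only when $D$ is bounded, and our results have no degree restriction. Abasi,
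Bshouty and Mazzawi~\cite{ABM} give nearly tight bounds when the edge sizes are only
bounded above; these bounds are necessarily superpolynomial. For the problem of finding
a single edge, see~\cite{BKK,KN}.

\subsection{Proof techniques}\label{sec:techniques}

\subsubsection{Rooted samples}

Let $K$ be the set of known edges and let $e$ be any other $k$-set. We want a random set
that contains no member of $K$ but has a fair chance of containing $e$. If we knew $e$,
we could use it as a root and lower the sampling rate of the other vertices until the
last member of $K$ disappeared. Suppose this last member is $f$, and that it disappears
through the loss of the vertex $v$. Since $|e\setminus f|=|f\setminus e|$, the set $e$ is
as likely to survive in a sample rooted at $f$ as $f$ is to survive in a sample rooted at
$e$. We can therefore exchange their roles and use $f\setminus\{v\}$ as the root. There
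are only $k|K|$ roots of this form. The random ordering in this argument is in the spirit
of the permutation proof of Bollob\'as's set-pair inequality~\cite{Bollobas}.

\subsubsection{The optimal query bound}

Always querying the set that covers the most remaining candidates, as in the halving
arguments of~\cite{Hegedus}, would now give $O(mk^2\log n)$ queries. To save a factor of
$k$, we use the fact that candidates far from $K$ are numerous but easy to cover, while
those near $K$ are harder to cover but few. Distances shrink whenever an edge is found,
so we give each new edge its own budget of $O(k\log n)$ queries and spend all budgets
proportionally. A pessimistic estimator in the sense of~\cite{Raghavan} selects the
queries.

\subsubsection{Polynomial time}

Here we traverse a random directed graph on $E(G)$, following the solution-graph method
of enumeration (see e.g.~\cite{SS}). A rooted sample at one edge supplies an arc to
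another. We show that the arc probabilities dominate an \emph{undirected} weighted graph
in which every cut has weight at least one. Karger's cut-counting
argument~\cite{Karger} then shows that $O(\log m)$ samples per root give strong
connectivity.

\paragraph{Organisation.}
Section~\ref{sec:prelims} fixes notation and recalls two standard tools. We prove
Theorem~\ref{thm:main} in Section~\ref{sec:optimal}, Theorem~\ref{thm:poly} in
Section~\ref{sec:poly}, and Theorem~\ref{thm:almost} in Section~\ref{sec:almost}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation and definitions}

We assume $n\ge2$ and $1\le k\le n$. We write $[n]=\{1,\dots,n\}$, $\log=\log_2$,
$S-v=S\setminus\{v\}$ and $S+v=S\cup\{v\}$, and we take $0^0=1$. Edges are non-empty and
form an antichain. For a family $K$, a set is \emph{$K$-free} if it contains no member of
$K$. A set is \emph{negative} if it is $E(G)$-free and \emph{positive} otherwise; a query
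reveals which is the case. Running times refer to a word RAM that can draw uniformly
random integers.

\subsection{Collected standard results}

We use the following bound on the number of small cuts.

\begin{lemma}[Karger and Stein~\cite{KS}; see also~\cite{Karger}]\label{lem:cuts}
Let $\Gamma$ be an undirected graph on $m\ge2$ vertices with non-negative edge weights
and minimum cut weight $\lambda>0$. For every integer $j\ge1$, at most $m^{2j}$ cuts of
$\Gamma$ have weight at most $j\lambda$.
\end{lemma}

We also need a canonical form of the usual binary search for an edge. Say that a set $g$
\emph{precedes} a different set $e$ if the largest element of their symmetric difference
lies in $e$. This is a total order. For a positive set $S$, let $\chi(S)$ be the first
edge contained in $S$. For $e=\{t_1>\dots>t_\ell\}\subseteq S$ and $j\in[\ell]$, put
\[
   S_j(e)=\{t_1,\dots,t_{j-1}\}\cup\big(S\cap[t_j-1]\big).
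\]

\begin{lemma}\label{lem:find}
Let $S$ be positive.
\begin{enumerate}[(i)]
\item A set $g\subseteq S$ precedes $e\subseteq S$ if and only if $g\subseteq S_j(e)$ for
some $j$. Hence an edge $e\subseteq S$ equals $\chi(S)$ if and only if every $S_j(e)$ is
negative.
\item We can find $\chi(S)$ with $k\lceil\log n\rceil$ queries if $G$ is $k$-uniform, and
with $k(\lceil\log n\rceil+1)$ queries if all edges have size at most $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g$ precedes $e$ and $t_j$ is the largest element of the symmetric difference, then
$g\subseteq S_j(e)$. Conversely, if $g\subseteq S_j(e)$, then $t_j\in e\setminus g$ and
all elements of $g\setminus e$ are smaller than $t_j$. This proves (i).

Now let $\chi(S)=\{t_1>\dots>t_\ell\}$. By (i), $t_j$ is the least $t$ for which
$\{t_1,\dots,t_{j-1}\}\cup(S\cap[t])$ is positive, so we can find $t_1,t_2,\dots$ in turn
by binary search. If $\ell$ is unknown, one further query after each search tests whether
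$\{t_1,\dots,t_j\}$ is positive, which happens exactly when $j=\ell$.
\end{proof}

\section{Learning with the optimal number of queries}\label{sec:optimal}

\subsection{Rooted samples}

Let $K$ be a non-empty antichain of non-empty subsets of $[n]$. Give each vertex $u$ an
independent uniformly random \emph{label} $x_u\in[0,1]$. In this subsection, a minimum
over the empty set is $1$ and a maximum over the empty set is $0$.

\begin{defn}
For $f\in K$ and $v\in f$, the \emph{rooted sample} is
\[
   U(f,v)=(f-v)\cup\{u\notin f\colon x_u<\theta\},\qquad\text{where}\quad
   \theta=\min_{g\in K,\ v\notin g}\ \max_{u\in g\setminus f}x_u .
\]
\end{defn}

The set $U(f,v)$ is always $K$-free. Indeed, it omits $v$. If $g\in K$ avoids $v$, then
$g\ne f$, so $g\setminus f$ is non-empty, and its vertex of largest label is omitted.

Fix a $K$-free set $e$. For $f\in K$ and $v\in f\setminus e$, define
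\[
   T_{f,v}=\min_{g\in K,\ v\notin g}\ \max_{u\in g\setminus(e\cup f)}x_u ,
\]
and let $A_{f,v}$ be the event that $v$ has the largest label in $f\setminus e$ and
$x_v<T_{f,v}$.

\begin{lemma}\label{lem:rooted}
Let $f\in K$ and $v\in f\setminus e$. Then:
\begin{enumerate}[(i)]
\item $\pr(e\subseteq U(f,v))\ge\E\big(T_{f,v}^{|e\setminus f|}\big)$;
\item $\pr(A_{f,v}\mid T_{f,v})=T_{f,v}^{|f\setminus e|}/|f\setminus e|$.
\end{enumerate}
Moreover, almost surely at least one of the events $A_{f,v}$ occurs.
\end{lemma}

\begin{proof}
The variable $T_{f,v}$ depends only on labels outside $e\cup f$, and $T_{f,v}\le\theta$.
Since $v\notin e$, we have $e\subseteq U(f,v)$ whenever all labels in $e\setminus f$ are
below $T_{f,v}$. This gives (i). Given $T_{f,v}$, all labels in $f\setminus e$ are below
it with probability $T_{f,v}^{|f\setminus e|}$, and each of these labels is then equally
likely to be the largest. This gives (ii).

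For the last claim, we may assume the labels are distinct and less than $1$. Each set
$g\setminus e$ with $g\in K$ is non-empty. Choose $f\in K$ to minimise
$\max_{u\in f\setminus e}x_u$, and let $v$ attain this maximum. Suppose $g\in K$ avoids
$v$, and let $u$ have the largest label in $g\setminus e$. Then $x_u\ge x_v$ by the
choice of $f$, and $u\neq v$, so $x_u>x_v$. Hence $u\notin f\setminus e$, which means
$u\in g\setminus(e\cup f)$. It follows that $x_v<T_{f,v}$.
\end{proof}

Uniformity now gives the inequality on which our algorithm rests.

\begin{cor}\label{cor:cover}
If $K$ is a non-empty family of $k$-sets and $e\notin K$ is a $k$-set, then
\[
   \sum_{f\in K}\frac1{|f\setminus e|}\sum_{v\in f}\pr\big(e\subseteq U(f,v)\big)\ge1 .
\]
\end{cor}

\begin{proof}
We have $|e\setminus f|=|f\setminus e|$. So Lemma~\ref{lem:rooted}(i) and (ii) give
$\pr(A_{f,v})\le\pr(e\subseteq U(f,v))/|f\setminus e|$ for all $v\in f\setminus e$. The
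probabilities $\pr(A_{f,v})$ sum to at least $1$.
\end{proof}

\subsection{Oracle algorithm for learning}

The algorithm \Learn{} maintains a set $K$ of known edges, a set $\calC$ of
\emph{candidate} $k$-sets, and a \emph{budget} $b_f>0$ for each $f\in K$. In terms of the
current values, write
\[
   B=\sum_{f\in K}b_f,\qquad
   \beta(e)=\min_{f\in K}\frac{b_f\,|f\setminus e|}{k},\qquad
   \Phi=\sum_{e\in\calC}\exp(-\beta(e)).
\]
Let $L=k\ln(2kn)$. To \emph{record} an edge $f$ is to move it from $\calC$ to $K$ and set
$b_f=L$.

\medskip\noindent\textbf{Algorithm \Learn.}
Start with $K=\emptyset$ and with all $k$-sets in $\calC$. Query $[n]$, and record
$\chi([n])$. Repeat the following steps while $\calC\ne\emptyset$, and then return $K$.
\begin{enumerate}
\item If $B>1$, let $U$ be a $K$-free set that minimises
\[
   \Psi(U)=\sum_{e\in\calC,\ e\not\subseteq U}\exp\big({-}(1-1/B)\beta(e)\big).
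\]
If $B\le1$, let $U$ be any member of $\calC$.
\item Query $U$. If it is positive, record $\chi(U)$.
\item If it is negative, remove all subsets of $U$ from $\calC$. If in addition $B>1$,
multiply every budget by $1-1/B$.
\end{enumerate}

\begin{lemma}\label{lem:choice}
Whenever $B>1$, the set chosen in step 1 satisfies $\Psi(U)\le\Phi$.
\end{lemma}

\begin{proof}
Choose $f\in K$ with probability $b_f/B$, choose $v\in f$ uniformly, and let $U'=U(f,v)$.
For $e\in\calC$ we have $b_f/k\ge\beta(e)/|f\setminus e|$ for all $f\in K$. So
Corollary~\ref{cor:cover} gives
\[
   \pr(e\subseteq U')=\frac1B\sum_{f\in K}\frac{b_f}{k}\sum_{v\in f}
   \pr\big(e\subseteq U(f,v)\big)\ge\frac{\beta(e)}B .
\]
Since $1-y\le\exp(-y)$ for all $y$,
\[
   \E(\Psi(U'))\le\sum_{e\in\calC}\Big(1-\frac{\beta(e)}B\Big)
   \exp\Big({-}\beta(e)+\frac{\beta(e)}B\Big)\le\Phi .
\]
The set $U'$ is always $K$-free, so the minimum of $\Psi$ is at most $\Phi$.
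\end{proof}

\begin{lemma}\label{lem:record}
After the first edge is recorded we have $\Phi\le1$, and recording any later edge
increases $\Phi$ by at most $1$.
\end{lemma}

\begin{proof}
When $f$ is recorded, each $\beta(e)$ either stays the same or becomes
$L|f\setminus e|/k$; for the first edge it takes the latter value. There are
$\binom kd\binom{n-k}d\le(kn)^d$ sets $e$ of size $k$ with $|f\setminus e|=d$. The
increase in $\Phi$, or its initial value, is therefore at most
\[
   \sum_{d\ge1}(kn)^d\exp(-Ld/k)=\sum_{d\ge1}2^{-d}=1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
An edge can leave $\calC$ only by being recorded, so the output is correct if the
algorithm halts. The set $U$ is always $K$-free, so each positive answer yields a new
edge. By Lemma~\ref{lem:find}, the initial query, the positive queries in step 2 and the
computations of $\chi$ cost at most $m(k\lceil\log n\rceil+1)$ in total.

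Consider the negative queries made when $B>1$. Each reduces $B$ by exactly $1$ and leaves
all budgets positive. The total amount ever added to $B$ is at most $mL$, so there are at
most $mL$ such queries. Each multiplies every $\beta(e)$ by $1-1/B$, and so replaces
$\Phi$ by $\Psi(U)$. By Lemma~\ref{lem:choice}, it does not increase $\Phi$.

Finally, consider the negative queries made when $B\le1$. At such a time
$\beta(e)\le B\le1$ for every candidate $e$, so the query reduces $\Phi$ by at least
$\exp(-1)>1/3$. By Lemma~\ref{lem:record}, the initial value of $\Phi$ and all its
increases sum to at most $m$. Hence there are at most $3m$ such queries. Adding the three
bounds proves the claim, and shows that the algorithm halts.
\end{proof}

The negative queries in step 2 cover every non-edge. So the proof also shows that every
$k$-uniform hypergraph with $m\ge1$ edges has an independent covering family of size at
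most $m(k\ln(2kn)+3)$.

\subsection{Lower bound on oracle algorithms for learning}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $G$ be uniformly random among the $k$-uniform hypergraphs with $m$ edges, and put
$M=\binom nk$. Once its random choices are fixed, an algorithm making at most $Q$ queries
has at most $2^Q$ possible outputs. Success with probability $2/3$ therefore requires
$2^Q\ge\frac23\binom Mm\ge\frac12(M/m)^m$. By hypothesis,
$M/m\ge M^\eta\ge(n/k)^{\eta k}\ge n^{\eta^2k}$, and so $Q\ge\eta^2mk\log n-1$.
\end{proof}

\section{Learning in polynomial time}\label{sec:poly}

Throughout this section $G$ is $k$-uniform. We use rooted samples again, but we now lower
the sampling rate until the last edge of $G$, known or not, is about to disappear.

\subsection{Trials and hinges}

\begin{defn}
Let $f\in E(G)$, let $v\in f$, and let $\pi$ be an ordering of $[n]\setminus f$. The
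procedure $\Trial(f,v,\pi)$ returns nothing if $[n]-v$ is negative. Otherwise it sets
$U=[n]$ and considers the vertices $w$ in the order $\pi$. If $U-v-w$ is positive, it
deletes $w$ from $U$ and continues. If not, it \emph{stops at $(U,w)$} and returns
$\chi(U-v)$.
\end{defn}

The procedure does stop, since $f-v$ is negative. The stopping point can be found by
binary search, so by Lemma~\ref{lem:find} a trial takes $O(k\log n)$ queries. From now on
$\pi$ is uniformly random.

\begin{defn}
A \emph{hinge} is a triple $(U,v,w)$ with $U\subseteq[n]$ and $v,w\in U$ such that $U-v$
and $U-w$ are positive and $U-v-w$ is negative. Its \emph{weight} is
\[
   \omega(U)=\binom{n-k}{n-|U|}^{-1}\frac1{|U|-k}.
\]
For $f,g\in E(G)$, let $W(f,g)$ be the total weight of the hinges $(U,v,w)$ with
$\chi(U-w)=f$ and $\chi(U-v)=g$. For $X,Y\subseteq E(G)$, put
$W(X,Y)=\sum_{f\in X,\,g\in Y}W(f,g)$.
\end{defn}

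If $(U,v,w)$ is a hinge then so is $(U,w,v)$, with the same weight. Hence
$W(f,g)=W(g,f)$, and $W$ defines an undirected weighted graph on $E(G)$.

\begin{lemma}\label{lem:arcs}
For all $f,g\in E(G)$, we have
$\sum_{v\in f}\pr\big(\Trial(f,v,\pi)=g\big)\ge W(f,g)$.
\end{lemma}

\begin{proof}
Let $(U,v,w)$ be a hinge counted in $W(f,g)$. Then $f\subseteq U-w$, and $v\in f$ because
$U-v-w$ is negative. Suppose $\pi$ begins with the vertices of $[n]\setminus U$, in any
order, followed by $w$. This has probability exactly $\omega(U)$. Every superset of $U-v$
is positive, so the trial then stops at $(U,w)$ and returns $\chi(U-v)=g$. For each fixed
$v$, different hinges give disjoint events, and summing proves the lemma.
\end{proof}

\begin{lemma}\label{lem:mincut}
If $(X,Y)$ is a partition of $E(G)$ into non-empty parts, then $W(X,Y)\ge1$.
\end{lemma}

\begin{proof}
We define a random deletion process, starting from $U=[n]$, in which $U$ always contains
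a member of $X$ and a member of $Y$. Let $C_X$ be the intersection of the members of $X$
contained in the current set $U$, and define $C_Y$ likewise. Thus $U-u$ is $X$-free
exactly when $u\in C_X$, and similarly for $Y$.

In each step we first choose a root $r$. If $C_Y\subseteq C_X$, then $r$ is the first
member of $X$ contained in $U$. Otherwise $r$ is the first member of $Y$ contained in
$U$. We then draw $v$ uniformly from $U\setminus r$, which is non-empty because $U$
contains two distinct $k$-sets. If $v\notin C_X\cup C_Y$, we delete $v$ from $U$ and
continue. Otherwise the process ends at $(U,v)$. Since $U$ shrinks, it must end.

Suppose it ends at $(U,v)$. We cannot have $C_Y\subseteq C_X$, since then
$C_X\cup C_Y\subseteq r$ and $v\notin r$. So there is a vertex $w\in C_Y\setminus C_X$,
and $r\in Y$. As $C_Y\subseteq r$, we also have $v\in C_X\setminus C_Y$. Consequently
$U-v$ contains edges, all of them in $Y$; the set $U-w$ contains edges, all of them in
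$X$; and $U-v-w$ is negative. Thus $(U,v,w)$ is a hinge counted in $W(X,Y)$. Different
pairs $(U,v)$ give different hinges.

Whichever root is used, the draw made after $i$ deletions is uniform on $n-k-i$ vertices.
Writing $j=n-|U|$, the process therefore ends at $(U,v)$ with probability at most
\[
   j!\prod_{i=0}^{j}\frac1{n-k-i}=\omega(U).
\]
The probabilities of all possible endings sum to $1$, so $W(X,Y)\ge1$.
\end{proof}

\subsection{Bounding probabilities}

For every $f\in E(G)$, $v\in f$ and integer $i\ge1$, fix an independent uniformly random
ordering $\pi_{f,v,i}$ of $[n]\setminus f$. We call $\Trial(f,v,\pi_{f,v,i})$ a
\emph{trial from $f$ with index $i$}. Our algorithms generate these orderings only when
they need them. Let $D_N$ be the directed graph on $E(G)$ with an arc from $f$ to $g$
whenever some trial from $f$ with index at most $N$ returns $g$.

\begin{lemma}\label{lem:connected}
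Let $\delta\in(0,1)$.
\begin{enumerate}[(i)]
\item Fix a partition $(X,Y)$ of $E(G)$ and a set of $N$ indices. The probability that no
trial from a member of $X$ with one of these indices returns a member of $Y$ is at most
$\exp(-N\cdot W(X,Y))$.
\item If $N\ge\ln(4m^4/\delta)$, then $D_N$ is strongly connected with probability at
least $1-\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q_{f,v}=\pr(\Trial(f,v,\pi)\in Y)$. By independence, the probability in (i) equals
$\prod_{f\in X}\prod_{v\in f}(1-q_{f,v})^N$. Lemma~\ref{lem:arcs} gives
$\sum_{f\in X}\sum_{v\in f}q_{f,v}\ge W(X,Y)$, and (i) follows.

For (ii) we may assume $m\ge2$. By Lemmas~\ref{lem:cuts} and~\ref{lem:mincut}, every cut
has weight at least $1$, and for each integer $j\ge1$ at most $2m^{2j+2}$ ordered
partitions satisfy $j\le W(X,Y)<j+1$. By (i) and a union bound, $D_N$ fails to be
strongly connected with probability at most
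\[
   \sum_{j\ge1}2m^{2j+2}\exp(-Nj)\le2\sum_{j\ge1}\big(m^4\exp(-N)\big)^j
   \le2\sum_{j\ge1}(\delta/4)^j\le\delta .\qedhere
\]
\end{proof}

\subsection{Oracle algorithms for listing and learning}

\begin{proof}[Proof of Theorem~\ref{thm:poly}(i)]
Let $N=\lceil4k\ln n+\ln(4/\delta)\rceil$. Since $m\le n^k$,
Lemma~\ref{lem:connected}(ii) applies. We run breadth-first search in $D_N$ from
$\chi([n])$, keeping the edges seen so far in a trie. When $f$ leaves the queue, we output
it, run its $kN$ trials, and enqueue every returned edge that we have not seen before.
This takes $O(kN\cdot k\log n)$ queries. Drawing the orderings, writing the queries and
updating the trie take $O(n)$ time for each query in this bound. No edge is output twice,
and every edge is output if $D_N$ is strongly connected.
\end{proof}

For part (ii), we predict the result of each trial from the known edges and use the
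oracle only to check the prediction.

\begin{proof}[Proof of Theorem~\ref{thm:poly}(ii)]
Let $K$ be the set of known edges, initially $\{\chi([n])\}$. To \emph{settle} a trial
$\Trial(f,v,\pi)$ with $f\in K$, we first simulate it on the hypergraph with edge set
$K$, which needs no queries. If the simulation returns nothing, we query $[n]-v$. If it
stops at $(U,w)$ and returns $g$, we query $U-v-w$ and the $k$ sets $S_j(g)$ for $S=U-v$.

All these sets are $K$-free, by the definition of a trial and Lemma~\ref{lem:find}(i). If
they are all negative, then the true trial has the same result as the simulation, again
by Lemma~\ref{lem:find}(i). If one is positive, we find a new edge inside it, add this
edge to $K$, and repeat the simulation with the same $\pi$. Thus once a trial is settled,
it is known to return nothing or a member of $K$. Settling $t$ trials takes at most $t+m$
simulations, and so uses at most
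\begin{equation}\label{eq:settle}
   (t+m)(k+1)+mk\lceil\log n\rceil
\end{equation}
queries, including those that find the first edge.

The algorithm runs in stages, with the initialisation as stage $0$. In stage $i$ it
settles trials until every trial from a member of $K$ with index at most $i$ is settled;
this includes trials from edges found during the stage. Let
$\ell(s)=\lceil\ln(4s^2/\delta)\rceil$. The algorithm returns $K$ as soon as $\ell(|K|)$
consecutive stages have passed without a new edge.

We first bound the probability of returning too early. Fix $s<m$, and condition on the
history up to the end of the first stage $i$ that ends with $|K|=s$, if there is one. The
orderings with index greater than $i$ are independent of this history. If the next
$\ell(s)$ stages find nothing, then no trial from $K$ with index in $(i,i+\ell(s)]$
returns an edge outside $K$. By Lemmas~\ref{lem:mincut} and~\ref{lem:connected}(i), this
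has probability at most $\exp(-\ell(s))\le\delta/(4s^2)$. Summing over $s$, the algorithm
returns a proper subset of $E(G)$ with probability at most $\delta/2$.

Now let $N=\lceil\ln(8m^4/\delta)\rceil$. With probability at least $1-\delta/2$, the
graph $D_N$ is strongly connected. If stage $N$ is completed, then no arc of $D_N$ leaves
$K$, and so in this case $K=E(G)$. Hence with probability at least $1-\delta$, the
algorithm returns $E(G)$ after at most $N+\ell(m)$ stages. It has then settled
$t=O(mk\log(m/\delta))$ trials, and~\eqref{eq:settle} gives the stated number of queries.
Each simulation takes time $\poly(m,n)$.
\end{proof}

\section{Almost uniform hypergraphs}\label{sec:almost}

When $|e|-|f|=\Delta$, exchanging the roles of $e$ and $f$ at sampling rate $p$ loses a
factor of $p^\Delta$. We can afford $p\approx|K|^{-1/2}$. This rate removes all known
edges unless many of them have only one vertex outside $e$. In that case, a random known
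edge has a good chance of revealing part of $e$, and we use it to enlarge the root.

\begin{lemma}\label{lem:almost}
Let $K$ be an antichain of $s\ge1$ sets with sizes in $[k-\Delta,k]$. There is a random
$K$-free set $U$ such that every $K$-free set $e$ with $|e|\le k$ satisfies
\[
   \pr(e\subseteq U)\ge\tfrac12(4k\sqrt s)^{-(\Delta+2)} .
\]
\end{lemma}

\begin{proof}
Let $p=1/(4\sqrt s)$. By a \emph{random pair} we mean a uniformly random $g\in K$
together with a uniformly random $u\in g$. We generate $U$ by one of the following two
procedures, each chosen with probability $1/2$.
\begin{enumerate}[(P1)]
\item Draw a random pair $(f,v)$ and return the rooted sample $U(f,v)$.
\item Draw a random pair $(g,u)$ and set $R=g-u$. Toss a fair coin repeatedly. On each
head, draw a new random pair $(g,u)$ and replace $R$ by $R\cup(g-u)$. On the first tail,
call $u\notin R$ \emph{eligible} if $R+u$ is $K$-free, and form $U'$ by adding each
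eligible vertex to $R$ independently with probability $p$. Return $U'$ if it is $K$-free,
and $\emptyset$ otherwise.
\end{enumerate}
Fix $e$, and let $K_1=\{g\in K\colon|g\setminus e|=1\}$. It suffices to show that one of
the procedures returns a superset of $e$ with probability at least
$(4k\sqrt s)^{-(\Delta+2)}$. We will twice use the inequality
\begin{equation}\label{eq:small}
   p\sqrt s+p^2s=\tfrac14+\tfrac1{16}<\tfrac12 .
\end{equation}

\medskip\noindent\textit{Case 1: $|K_1|\le\sqrt s$.}
We use (P1) and the notation of Lemma~\ref{lem:rooted}. By~\eqref{eq:small} and a union
bound, with probability at least $1/2$ there is no $f\in K$ for which all labels in
$f\setminus e$ are below $p$. When this holds, any event $A_{f,v}$ that occurs has
$T_{f,v}>x_v\ge p$. Almost surely one of these events occurs, so
\[
   \sum_{f\in K}\sum_{v\in f\setminus e}\pr(A_{f,v}\text{ and }T_{f,v}>p)\ge\tfrac12 .
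\]
We have $|e\setminus f|\le|f\setminus e|+\Delta$. Hence if $p<T_{f,v}\le1$, then
$T_{f,v}^{|f\setminus e|}\le p^{-\Delta}T_{f,v}^{|e\setminus f|}$. By
Lemma~\ref{lem:rooted}(i) and (ii), each term of the sum is therefore at most
$p^{-\Delta}\pr(e\subseteq U(f,v))$. Each pair $(f,v)$ is drawn with probability at least
$1/(sk)$. So (P1) returns a superset of $e$ with probability at least
$p^\Delta/(2sk)\ge(4k\sqrt s)^{-(\Delta+2)}$.

\medskip\noindent\textit{Case 2: $|K_1|>\sqrt s$.}
We use (P2). For $R\subseteq e$, let $P(R)$ be the probability that it returns a superset
of $e$, given that the current root is $R$ and a coin is about to be tossed. We claim
that
\begin{equation}\label{eq:induct}
   P(R)\ge\tfrac14(4k\sqrt s)^{-|e\setminus R|},
\end{equation}
and we prove this by induction on $|e\setminus R|$. Let
$K_1(R)=\{g\in K_1\colon g\cap e\not\subseteq R\}$.

Suppose $|K_1(R)|\le\sqrt s$; this includes the base case $R=e$. With probability $1/2$
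the coin shows a tail. All vertices of $e\setminus R$ are eligible, since $e$ is
$K$-free, so $e\subseteq U'$ with probability $p^{|e\setminus R|}$. Condition on this. No
$g\in K_1\setminus K_1(R)$ lies in $U'$, because its vertex outside $e$ is not eligible.
Every other $g\in K$ lies in $U'$ with probability at most $p^{|g\setminus e|}$.
By~\eqref{eq:small}, $U'$ is $K$-free with probability at least $1/2$. Thus
$P(R)\ge\frac14p^{|e\setminus R|}$, which implies~\eqref{eq:induct}.

Suppose instead that $|K_1(R)|>\sqrt s$. With probability at least $1/(2k\sqrt s)$, the
coin shows a head and the new pair satisfies $g\in K_1(R)$ and $g\setminus e=\{u\}$. The
new root is then a subset of $e$ that strictly contains $R$, and~\eqref{eq:induct}
follows from the induction hypothesis.

Finally, with probability at least $1/(k\sqrt s)$ the first pair satisfies
$g\setminus e=\{u\}$. The first root $R=g-u$ is then a subset of $e$ with
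$|e\setminus R|\le\Delta+1$. By~\eqref{eq:induct}, (P2) returns a superset of $e$ with
probability at least $(4k\sqrt s)^{-(\Delta+2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Start with $K=\{\chi([n])\}$. Call a set a \emph{candidate} if it has size at most $k$,
is $K$-free, and is not contained in a set that has been found to be negative. While
candidates remain, query a $K$-free set $U$ that contains as many of them as possible. If
$U$ is positive, add the new edge $\chi(U)$ to $K$. The edges form an antichain, so every
unknown edge is a candidate, and hence $K=E(G)$ when the algorithm halts.

By Lemma~\ref{lem:find}, the positive queries and the computations of $\chi$ cost
$O(mk\log n)$. By Lemma~\ref{lem:almost} and averaging, each negative query removes at
least a fraction $\gamma=\frac12(4k\sqrt m)^{-(\Delta+2)}$ of the candidates. There are
at most $(n+1)^k$ candidates initially, and none are ever added. So there are at most
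\[
   1+\frac{k\ln(n+1)}{\gamma}=O\big((4k)^{\Delta+3}m^{1+\Delta/2}\log n\big)
\]
negative queries, and the theorem follows.
\end{proof}

\end{document}
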